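\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aop}{A^\circ}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gfcd}{Gfcd}
\DeclareMathOperator{\Gwgldim}{Gwgldim}
\DeclareMathOperator{\FFD}{FFD}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\splf}{splf}
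\DeclareMathOperator{\silfc}{silfc}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Co}{C}
\newcommand{\plim}{\varprojlim\nolimits}

\title{Gorenstein flat-cotorsion global dimension is symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the Gorenstein flat-cotorsion global dimension of every
  ring equals its Gorenstein weak global dimension. It is, therefore,
  left--right symmetric. For individual modules, the Gorenstein
  flat-cotorsion and Gorenstein flat dimensions agree over rings of
  cardinality less than $\aleph_\omega$. We construct rings of
  cardinality $\aleph_\omega$, one commutative and one left perfect,
  over which they differ.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Christensen, Estrada, and Thompson \cite[Thm.~1.4]{CET} proved that the
Gorenstein weak global dimension of a ring $A$ is left--right
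symmetric. Their theorem also gives two criteria for finiteness of this
invariant: that injective modules have bounded flat dimension, and that
all modules have finite Gorenstein flat-cotorsion dimension. Both
criteria have to be checked on both sides of the ring.

In Section~\ref{sec:1} we show that one side is enough. For every ring
one has
\begin{align*}
  \Gwgldim(A) &= \sup\{\Gfcd_A M \mid M \text{ is an $A$-module}\}\\
  &= \max\{\sfli(A),\FFD(A)\}\:,
\end{align*}
where $\FFD(A)$ is the finitistic flat dimension. The first equality was
known for right coherent rings \cite[Cor.~5.8]{CELTWY}. Christensen,
Estrada, Liang, Thompson, and Wang \cite[Sec.~5]{CELTW} obtained it for
further classes of rings, including the left coherent ones. They also
proved the projective counterpart of the formula
$\Gwgldim(A)=\max\{\sfli(A),\FFD(A)\}$.

The natural next statement is that $\Gfcd_A M = \Gfd_A M$ holds for
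every module over every ring; equivalently, that Gorenstein
flat-cotorsion modules are Gorenstein flat. This is true over right
coherent rings \cite{CELTWY,CET20}. In Section~\ref{sec:4} we show that
it is false in general: There are a commutative ring and a left perfect
ring, both of cardinality $\aleph_\omega$, that each have a module $G$
with $\Gfcd G=0$ and $\Gfd G=\infty$. In Section~\ref{sec:3} we show
that no ring of smaller cardinality has such a module. Both results rest
on a computation of derived limits in Section~\ref{sec:2}.

These sections are related to recent work on Holm's question whether
Gorenstein projective modules are Gorenstein flat. Zhang \cite{Zhang}
answered it in the negative. He tensors a periodic complex with a
resolution of a flat module that has no extensions with free modules,
and our examples use the same device. His rings are coherent, so $\Gfcd$
and $\Gfd$ agree over them. A positive result in size $\aleph_1$ is due
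to Dai and Zhang \cite{DZ}. The preprint \cite{Orth} identifies
$\aleph_\omega$ as the critical size for Holm's question and gives a
noetherian counterexample. In view of that work we claim no priority for
Proposition~\ref{prp:small}; we prove it in the form in which we need it.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Rings are associative, unital, and nonzero. Modules are left modules,
and $\Aop$ is the opposite ring of $A$. We set
$M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ and write $\Co_v(X)$ for
the cokernel of the differential $X_{v+1}\to X_v$ in a complex $X$.

A module $C$ is \emph{cotorsion} if $\Ext^1_A(F,C)=0$ holds for all flat
modules $F$. By \cite{BEE}, every module $M$ fits into exact sequences
\[
  0\to M\to C\to F\to 0 \qquad\text{and}\qquad 0\to C'\to F'\to M\to 0
\]
with $C,C'$ cotorsion and $F,F'$ flat. It follows that $\fd_AM\le n$
holds if and only if $\Ext^{n+1}_A(M,-)$ vanishes on cotorsion modules,
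and that a cotorsion module of finite flat dimension has a finite
resolution by flat-cotorsion modules.

The \emph{Gorenstein flat} modules are the cokernels in acyclic
complexes $T$ of flat modules with $E\otimes_AT$ acyclic for all
injective $\Aop$-modules $E$. The \emph{Gorenstein flat-cotorsion}
modules are the cokernels in acyclic complexes $T$ of flat-cotorsion
modules with $\Hom_A(T,F)$ acyclic for all flat-cotorsion modules $F$;
such a complex is called \emph{totally acyclic}. The associated
dimensions are $\Gfd$ and $\Gfcd$. Thus $\Gfcd_AM$ is the least $n\ge0$
such that $\Co_n(X)$ is Gorenstein flat-cotorsion, where $X$ is a
semi-flat complex of flat-cotorsion modules isomorphic to $M$ in the
derived category. We use the following facts.
\begin{enumerate}
\item[(G1)] One has $\Gfcd_AM\le\Gfd_AM$, with equality if $\Gfd_AM$ is
  finite \cite[Thm.~5.7]{CELTWY}.
\item[(G2)] If $\Gfcd_AM$ is finite, then it is at most $n$ if and only
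  if $\Ext^i_A(M,C)=0$ holds for all $i>n$ and all cotorsion modules $C$
  of finite flat dimension \cite[Thm.~4.5]{CELTWY}.
\item[(G3)] If $\id_AM$ is finite, then $\Gfcd_AM=\fd_AM$ holds
  \cite[Thm.~1.1]{CET}.
\end{enumerate}

Finally, $\Gwgldim(A)$ is the supremum of $\Gfd_AM$ over all
$A$-modules, and $\FFD(A)$ is the supremum of the finite flat dimensions
of $A$-modules. We write $\sfli(A)$ for the supremum of the flat
dimensions of injective $A$-modules, $\splf(A)$ for that of the
projective dimensions of flat $A$-modules, and $\silfc(A)$ for that of
the injective dimensions of flat-cotorsion $A$-modules.

\section{Gorenstein weak global dimension from one side}
\label{sec:1}

\noindent
Auslander and Reiten \cite{AR} show that an Artin algebra of finite
self-injective dimension on one side is Gorenstein if a suitable
finitistic dimension is finite. We begin with a version of this result
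for arbitrary rings. Relations among the invariants of left modules that
appear below are studied in \cite{CELTW}; the new point is the bound on
$\sfli(\Aop)$.

\begin{thm}
  \label{thm:sfli}
  If\/ $\sfli(A)$ is finite, then one has
  $\sfli(\Aop)=\FFD(A)=\silfc(A)$.
\end{thm}

\begin{proof}
  Let $M$ be a module of finite flat dimension $d\ge 0$. Choose an
  $\Aop$-module $N$ with $\Tor_d^A(N,M)\ne0$ and embed it in an
  injective module $E$. As $\Tor^A_{d+1}(E/N,M)$ vanishes, one has
  $\Tor_d^A(E,M)\neq0$. This proves $\FFD(A)\le\sfli(\Aop)$. Next,
  choose a cotorsion module $C$ with $\Ext_A^d(M,C)\ne0$ and an
  epimorphism $F\to C$ with $F$ flat and cotorsion kernel. The module
  $F$ is cotorsion, and $\Ext_A^d(M,F)$ maps onto $\Ext_A^d(M,C)$. This
  proves $\FFD(A)\le\silfc(A)$.

  Assume that $m=\FFD(A)$ is finite. Let $F$ be flat-cotorsion and
  consider an exact sequence
  \begin{equation}
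    \label{eq:cosyz}
    0\to F\to I^0\to\cdots\to I^m\to Z\to 0
  \end{equation}
  with each $I^j$ injective. Since $\sfli(A)$ is finite, so is
  $\fd_AZ$. Hence one has $\fd_AZ\le m$ and $\Ext_A^{m+1}(Z,F)=0$. By
  dimension shifting the epimorphism $I^m\to Z$ splits, so $\id_AF\le m$
  holds. Thus one has $\silfc(A)=\FFD(A)$.

  It remains to prove $\sfli(\Aop)\le m$ when this common value $m$ is
  finite. Let $\mathcal F$ be the class of $A$-modules of finite flat
  dimension, that is, of flat dimension at most $m$. It is closed under
  direct limits and pure submodules. A cotorsion module in $\mathcal F$
  has a finite resolution by flat-cotorsion modules, so its injective
  dimension is at most $m$.

  We show that $\mathcal F$ is closed under products. Given modules
  $M_i$ in $\mathcal F$, choose embeddings $M_i\to C_i$ with $C_i$
  cotorsion and flat cokernel. They are pure, and each $C_i$ belongs to
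  $\mathcal F$. The module $\prod C_i$ then has injective dimension at
  most $m$, so it belongs to $\mathcal F$ because $\sfli(A)$ is finite.
  Hence so does its pure submodule $\prod M_i$.

  A class that is closed under products, direct limits, and pure
  submodules is closed under $(-)^{++}$; see Prest
  \cite[Sec.~3.4]{Prest}. For a free $A$-module $L$, the cotorsion
  module $L^{++}$ therefore belongs to $\mathcal F$, and one gets
  \[
    \fd_{\Aop}L^+=\id_AL^{++}\le m\:.
  \]
  Every injective $\Aop$-module is a summand of such a module $L^+$.
\end{proof}

\begin{thm}
  \label{thm:main}
  For every ring $A$ the following quantities are equal.
  \begin{enumerate}
  \item[(a)] $\Gwgldim(A)$.
  \item[(b)] $\sup\{\Gfcd_AM\mid M\text{ is an $A$-module}\}$.
  \item[(c)] $\sup\{\Gfcd_AC\mid C\text{ is a cotorsion $A$-module}\}$.
  \item[(d)] $\max\{\sfli(A),\silfc(A)\}$.
  \item[(e)] $\max\{\sfli(A),\FFD(A)\}$.
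  \end{enumerate}
  They are finite if and only if every cotorsion $A$-module has finite
  Gorenstein flat-cotorsion dimension.
\end{thm}

\begin{proof}
  By (G1) one has $\mathrm{(a)}\ge\mathrm{(b)}\ge\mathrm{(c)}$. Assume
  that (c) has the finite value $m$. Injective modules are cotorsion, so
  (G3) yields $\sfli(A)\le m$. For a flat-cotorsion module $F$, the
  module $Z$ in \eqref{eq:cosyz} is cotorsion. Now (G2) gives
  $\Ext_A^{m+1}(Z,F)=0$, whence $\id_AF\le m$. This proves
  $\mathrm{(c)}\ge\mathrm{(d)}$.

  By Theorem~\ref{thm:sfli}, both (d) and (e) equal
  $\max\{\sfli(A),\sfli(\Aop)\}$. If this number is finite, then it
  equals $\Gwgldim(A)$ by a result of Emmanouil \cite[Thm.~5.3]{Emm}.
  Thus the five quantities agree.

  Assume that all cotorsion modules have finite $\Gfcd$. For a sequence
  $(C_i)$ of cotorsion modules, $\prod C_i$ is cotorsion, and (G2)
  yields $\Gfcd_AC_i\le\Gfcd_A\prod C_i$ for every $i$. Hence (c) is
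  finite.
\end{proof}

The quantity (b) is the \emph{Gorenstein flat-cotorsion global
  dimension} of $A$. As (a) is symmetric by \cite[Cor.~1.5]{CET}, we
obtain the result in the title.

\begin{cor}
  Each quantity in Theorem~\ref{thm:main} has the same value for $A$ and
  $\Aop$. In particular, if all $A$-modules have finite Gorenstein
  flat-cotorsion dimension, then all $A$- and $\Aop$-modules have finite
  Gorenstein flat dimension. \qed
\end{cor}

\begin{rmk}
  The term $\FFD(A)$ cannot be removed from (e). Colby \cite{Colby}
  gives a ring whose injective modules are flat on one side only, and
  Shaul \cite{Shaul} gives a noetherian ring of finite self-injective
  dimension on one side only. Whether the term can be removed for Artin
  algebras is the Gorenstein Symmetry Conjecture, which we do not settle.
\end{rmk}

\section{Derived limits over finite subsets}
\label{sec:2}

\noindent
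For an inverse system $V$ over a directed set, $\plim^pV$ is the
cohomology of the Roos complex, which has the group
$\prod_{s_0\le\dots\le s_p}V_{s_0}$ in degree $p$. Derived limits can be
computed on any cofinal subset. By Goblot's theorem, they vanish for
$p>n+1$ if the index set has cardinality at most $\aleph_n$. See
\cite{Goblot,Jensen,Mitchell}.

For an ordinal $\kappa$, let $S_\kappa$ be the set of finite subsets of
$\kappa$, ordered by inclusion. A family $B=(B_t)_{t\in S_\kappa}$ of
abelian groups defines an inverse system
\[
  \widetilde B_s=\bigoplus_{t\supseteq s}B_t
\]
whose transition maps are inclusions. For $\alpha\le\kappa$, let
$C(\alpha,B)$ be the Roos complex of the restriction of $\widetilde B$
to $S_\alpha$, and let $\HH^p(\alpha,B)$ be its cohomology. This is also
the complex defined by the family
$t'\mapsto\bigoplus_{t\cap\alpha=t'}B_t$ on $S_\alpha$. The restriction
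maps between these complexes are surjective, and for a limit ordinal
$\alpha$ one has $C(\alpha,B)=\plim_{\beta<\alpha}C(\beta,B)$.
Cofinality yields:
\begin{equation}
  \label{eq:cof}
  \text{If $i<\alpha$ and $B_t=0$ for all $t\ni i$, then
    $C(\alpha,B)$ is acyclic.}
\end{equation}

Parts (a) and (b) of the next lemma parallel results on locally finite
groups by Holt \cite{Holt} and by Dicks, Kropholler, Leary, and Thomas
\cite{DKLT}. Part (c) is a variant of Mitchell's theorem
\cite{Mitchell}.

\begin{lem}
  \label{lem:lim}
  Let $B$ be a family of abelian groups indexed by $S_\kappa$.
  \begin{enumerate}
  \item[(a)] If $|\kappa|=\aleph_n$, then $\HH^p(\kappa,B)=0$ holds for
    $p\ne n+1$.
  \item[(b)] If $|\kappa|=\aleph_\omega$, then $\HH^p(\kappa,B)=0$ holds
    for all $p$.
  \item[(c)] If $|\kappa|=\aleph_n$ and every $B_t$ is nonzero, then
    $\HH^{n+1}(\kappa,B)\ne0$ holds.
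  \end{enumerate}
\end{lem}

\begin{proof}
  We may assume that $\kappa$ is a cardinal. Write $B^\alpha$ for the
  summand of $B$ indexed by the sets $t\subseteq\alpha$. We start with
  two observations.

  (1) Let $\kappa$ be the supremum of a continuous chain of ordinals
  $\alpha$ with $\HH^{p-1}(\alpha,B)=0$. If a $p$-cocycle $z$ restricts
  to a coboundary on each $\alpha$, then it is a coboundary. Indeed,
  construct compatible cochains $b_\alpha$ with $db_\alpha=z|_\alpha$ by
  recursion. At a successor step, the restriction of a new primitive
  differs from the previous one by a $(p-1)$-cocycle. That cocycle is a
  coboundary, so it extends to a coboundary, which one subtracts. At
  limit steps the cochains glue.

  (2) Let $\kappa=\omega_n$ with $n\ge1$. For every cochain $x$ there
  are arbitrarily large limit ordinals $\alpha<\kappa$ such that
  $x|_\alpha$ lies in $C(\alpha,B^\alpha)$. Indeed, for $\beta<\kappa$
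  the values of $x|_\beta$ involve fewer than $\kappa$ indices $t$, and
  they are all contained in some $\beta'$ with $\beta<\beta'<\kappa$.
  Iterate $\omega$ times and take the supremum.

  (a) By Goblot's theorem we may assume $p\le n$. For $n=0$ one has
  $\HH^0(\kappa,B)=\bigcap_s\widetilde B_s=0$. Let $n\ge1$ and let $z$
  be a $p$-cocycle. The projection of $z$ to $C(\kappa,B^\alpha)$ is a
  coboundary by \eqref{eq:cof} with $i=\alpha$. For $\alpha$ as in (2),
  this projection has the same restriction to $\alpha$ as $z$. Hence $z$
  restricts to a coboundary on every $\alpha<\kappa$. By induction one
  has $\HH^{p-1}(\alpha,B)=0$ for $\omega_{n-1}\le\alpha<\omega_n$, so
  (1) applies.

  (b) Apply (a) and (1) to the chain $(\omega_m)_{m\ge p}$.

  (c) Let $n=0$. Set $s_j=\{0,\dots,j-1\}$ and $V_j=\widetilde B_{s_j}$.
  The group $\HH^1(\kappa,B)$ is the cokernel of
  $V_0\to\plim V_0/V_j$. A series $\sum_jb_j$ with
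  $0\ne b_j\in B_{s_j}$ represents a nonzero element of it.

  Let $n\ge1$, and let $\alpha$ range over the limit ordinals with
  $\omega_{n-1}\le\alpha<\omega_n$. Write $B^{[\alpha]}$ for the summand
  of $B$ indexed by the sets with largest element $\alpha$. By induction
  there is an $n$-cocycle $c_\alpha$ in $C(\alpha,B^{[\alpha]})$ that is
  not a coboundary. Extend it by zero to a cochain $\bar c_\alpha$ in
  $C(\alpha+\omega,B^{[\alpha]})$.

  We construct compatible $(n+1)$-cocycles $z_\alpha$ in
  $C(\alpha,B^\alpha)$, starting with $0$ and gluing at limit steps. By
  (a), $z_\alpha$ is a coboundary, so it extends to a cocycle $z'$ in
  $C(\alpha+\omega,B^\alpha)$. Set
  $z_{\alpha+\omega}=z'+d\bar c_\alpha$. The $z_\alpha$ glue to a
  cocycle $z$ in $C(\kappa,B)$.

  Suppose that $z=db$. Choose $\alpha$ for $b$ as in (2), and let $b'$
  be the projection of $b|_{\alpha+\omega}$ to
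  $C(\alpha+\omega,B^{[\alpha]})$. One has $b'|_\alpha=0$ and
  $db'=d\bar c_\alpha$. Thus $\bar c_\alpha-b'$ is a cocycle that
  restricts to $c_\alpha$. It is a coboundary by \eqref{eq:cof} with
  $i=\alpha+1$, which contradicts the choice of $c_\alpha$.
\end{proof}

Fix $n\ge0$ and set $N(B)=\HH^{n+1}(\omega_n,B)$. By part (a), $N$ is an
exact functor on families. We apply it to a single group by taking the
constant family. An inverse system $(W_\lambda)$ is \emph{pro-zero} if
for every $\lambda$ some transition map $W_\mu\to W_\lambda$ is zero.

\begin{lem}
  \label{lem:phi}
  Let $\Lambda$ be a directed set of cardinality at most $\aleph_n$. The
  functor $\Phi(W)=\plim_\lambda N(W_\lambda)$ on inverse systems of
  abelian groups over $\Lambda$ is exact, and $\Phi(W)=0$ holds if and
  only if $W$ is pro-zero.
\end{lem}

\begin{proof}
  Consider the system $(\lambda,s)\mapsto\bigoplus_{t\supseteq s}W_\lambda$
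  on $\Lambda\times S_{\omega_n}$. By Lemma~\ref{lem:lim}(a), the
  spectral sequence
  $\plim^a_\Lambda\plim^b_{S_{\omega_n}}\Rightarrow\plim^{a+b}$ is
  concentrated in the row $b=n+1$. Hence $\plim^1_\lambda N(W_\lambda)$
  is a derived limit of degree $n+2$ over a set of cardinality
  $\aleph_n$, so it vanishes. This shows that $\Phi$ is exact. Evidently
  it vanishes on pro-zero systems.

  Assume that $W$ is not pro-zero. After passing to a cofinal subset,
  $\Lambda$ has a least element $0$ and the image $W'_\lambda$ of
  $W_\lambda\to W_0$ is nonzero for all $\lambda$. The group $\Phi(W)$
  maps onto $\Phi(W')=\bigcap_\lambda N(W'_\lambda)\subseteq N(W_0)$.
  Choose a surjection $g\colon\omega_n\to\Lambda$. For each
  $t\in S_{\omega_n}$ choose an upper bound $\lambda(t)$ of $g(t)$ and
  set $B_t=W'_{\lambda(t)}$. The subgroup $N(B)$ of $N(W_0)$ is nonzero
  by Lemma~\ref{lem:lim}(c). For $i<\omega_n$ it is, by \eqref{eq:cof},
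  unchanged if one replaces $B_t$ by $0$ whenever $i\notin t$. The
  remaining groups $B_t$ lie in $W'_{g(i)}$, so $N(B)$ lies in
  $N(W'_{g(i)})$. Thus one has $0\ne N(B)\subseteq\Phi(W')$.
\end{proof}

\section{Rings of cardinality less than $\aleph_\omega$}
\label{sec:3}

\noindent
We first treat complexes of projective modules and then transfer the
result to complexes of flat-cotorsion modules.

\begin{prp}
  \label{prp:small}
  Assume that $|A|\le\aleph_n$ holds, and let $P$ be a complex of
  projective $A$-modules. If\/ $\Hom_A(P,L)$ is acyclic for every free
  module $L$, then $E\otimes_AP$ is acyclic for every injective
  $\Aop$-module $E$.
\end{prp}

\begin{proof}
  It suffices to treat $E=L^+$ with $L$ free. Consider the $A$-module
  $N(L)$. We call a module \emph{small} if its cardinality is at most
  $\aleph_n$. Every subset of that size in a module lies in a small pure
  submodule.

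  \emph{Step 1. The complex $\Hom_A(P,N(L))$ is acyclic.} In the
  category of inverse systems of abelian groups over $S_{\omega_n}$ one
  has $\plim^p=\Ext^p(\mathbb Z,-)$. By Goblot's theorem, the constant
  system $\mathbb Z$ thus has a projective resolution $Q$ of length
  $n+1$. Lemma~\ref{lem:lim}(a) yields an exact sequence of $A$-modules,
  \[
    0\to\Hom(Q_0,\widetilde L)\to\cdots\to\Hom(Q_{n+1},\widetilde L)
    \to N(L)\to0\:.
  \]
  Each $Q_p$ is a summand of a sum of representable systems, so
  $\Hom(Q_p,\widetilde L)$ is a summand of a product of the free modules
  $\widetilde L_s$. The claim follows, as the class of modules $X$ with
  $\Hom_A(P,X)$ acyclic is closed under products, summands, and
  cokernels of monomorphisms.

  \emph{Step 2. Let $\iota\colon X\to Y$ be a homomorphism of small
    modules. If\/ $\Hom_A(\iota,N(L))$ is surjective, then
    $L^+\otimes_A\iota$ is injective. If $\iota$ is a pure monomorphism,
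    then $\Hom_A(\iota,N(L))$ is surjective.}

  Write $\iota$ as a direct limit of at most $\aleph_n$ homomorphisms
  $\iota_\lambda\colon X_\lambda\to Y_\lambda$ of finitely presented
  modules, and set $W_\lambda=\Coker\Hom_A(\iota_\lambda,L)$. For a
  finitely presented module $Z$, exactness of $N$ gives
  $\Hom_A(Z,N(L))\cong N(\Hom_A(Z,L))$, and one also has
  $L^+\otimes_AZ\cong\Hom_A(Z,L)^+$. In view of Lemma~\ref{lem:phi} it
  follows that
  \[
    \Coker\Hom_A(\iota,N(L))\cong\Phi(W)\quad\text{and}\quad
    \Ker(L^+\otimes_A\iota)\cong\varinjlim W_\lambda^+\:.
  \]
  If the first group vanishes, then $W$ is pro-zero, so the second
  vanishes as well. If $\iota$ is a pure monomorphism, then the
  canonical map $X_\lambda\to X$ factors through $\iota_\lambda$, and
  hence so does $X_\lambda\to X_\mu$ for some $\mu\ge\lambda$. Thus $W$
  is pro-zero and $\Phi(W)$ vanishes.

  \emph{Step 3. The module $N(L)$ is pure-injective.} We must extend a
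  map $X\to N(L)$ along a pure embedding $X\subseteq Y$. By transfinite
  induction along a chain of pure submodules, we may assume that $Y/X$
  is small. Choose a pure exact sequence $0\to X_0\to Y_0\to Y/X\to0$
  with $Y_0$ small and pure-projective. A lift $Y_0\to Y$ exhibits $Y$
  as the pushout of $X\leftarrow X_0\to Y_0$. By Step~2 the composite
  $X_0\to X\to N(L)$ extends to $Y_0$, and this gives the extension to
  $Y$.

  \emph{Step 4.} Fix $v$ and let $\iota\colon\Co_v(P)\to P_{v-1}$ be
  induced by the differential. By Step~1 the map $\Hom_A(\iota,N(L))$ is
  surjective. Let $z$ be an element of
  $\HH_v(L^+\otimes_AP)=\Ker(L^+\otimes_A\iota)$. Choose small pure
  submodules $X\subseteq\Co_v(P)$ and $Y\subseteq P_{v-1}$ with
  $z\in L^+\otimes_AX$ and $\iota(X)\subseteq Y$. By Step~3, every map
  $X\to N(L)$ extends to $\Co_v(P)$, so it factors through $X\to Y$. By
  Step~2 and purity of $Y$, the composite
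  $L^+\otimes_AX\to L^+\otimes_AY\to L^+\otimes_AP_{v-1}$ is injective.
  Thus $z=0$.
\end{proof}

\begin{rmk}
  \label{rmk:transfer}
  Let $W$ be an acyclic complex with flat cycle modules. The complexes
  $E\otimes_AW$ and $\Hom_A(W,C)$ are acyclic for every $\Aop$-module
  $E$ and every cotorsion module $C$. Such complexes $W$ occur in two
  ways.
  \begin{enumerate}
  \item[(a)] For every complex $T$ of flat modules there is a morphism
    $P\to T$, with $P$ a complex of projective modules, whose cone is
    such a complex $W$; see Neeman \cite[Sec.~8]{Neeman}.
  \item[(b)] For every complex $P$ of flat modules there is an exact
    sequence $0\to P\to T\to W\to0$ with $T$ a complex of flat-cotorsion
    modules; see Gillespie \cite{Gil} and \cite[Fact~2.2]{CELTWY}.
  \end{enumerate}
  In both cases $P\to T$ is a quasi-isomorphism, and it remains one
  after application of $E\otimes_A-$ or $\Hom_A(-,C)$.
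\end{rmk}

\begin{thm}
  \label{thm:small}
  If $|A|<\aleph_\omega$ holds, then every Gorenstein flat-cotorsion
  $A$-module is Gorenstein flat, and one has $\Gfcd_AM=\Gfd_AM$ for
  every $A$-module $M$.
\end{thm}

\begin{proof}
  Assume $|A|\le\aleph_n$. Let $T$ be a totally acyclic complex of
  flat-cotorsion modules and choose $P\to T$ as in
  Remark~\ref{rmk:transfer}(a). The complex $\Hom_A(P,F)$ is acyclic for
  every flat-cotorsion module $F$.

  For a free module $L$, successive embeddings into cotorsion modules
  with flat cokernels yield an exact sequence of flat modules
  $0\to L\to F^0\to\cdots\to F^{n+1}\to0$ with $F^0,\dots,F^n$
  cotorsion. One has $\splf(A)\le n+1$ by Simson \cite{Simson}, so
  dimension shifting shows that $F^{n+1}$ is cotorsion too. Hence
  $\Hom_A(P,L)$ is acyclic. By Proposition~\ref{prp:small} and
  Remark~\ref{rmk:transfer}, the complex $E\otimes_AT$ is acyclic for
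  every injective $\Aop$-module $E$. This proves the first assertion.

  It follows that a module $M$ of finite $\Gfcd$ has a semi-flat
  replacement with a Gorenstein flat cokernel in degree $\Gfcd_AM$. Thus
  $\Gfd_AM$ is finite, and (G1) gives the equality.
\end{proof}

\section{Rings of cardinality $\aleph_\omega$}
\label{sec:4}

\noindent
We now show that the bound in Theorem~\ref{thm:small} is optimal. Fix a
countable field $k$, set $\kappa=\omega_\omega$ and $S=S_\kappa$, and let
\[
  R=k[e_i\mid i<\kappa]/(e_i^2-e_i\mid i<\kappa)\:.
\]
We regard $k$ as the $R$-module on which every $e_i$ acts as $1$. Call
an $R$-module \emph{diagonal} if it has the form
$\bigoplus_{t\in S}B_t$, where $e_i$ acts on $B_t$ as $1$ for $i\in t$
and as $0$ for $i\notin t$. Let $D=\bigoplus_{t\in S}k\delta_t$ be the
diagonal module with one-dimensional components.

\begin{lem}
  \label{lem:D}
  The $R$-module $k$ is flat. One has $\Ext^p_R(k,V)=0$ for all $p\ge 0$
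  and all diagonal modules $V$. Moreover, $D\otimes_Rk=0$ and
  $D^+\otimes_Rk\ne0$ hold.
\end{lem}

\begin{proof}
  Set $e_s=\prod_{i\in s}e_i$ for $s\in S$. The module $k$ is the direct
  limit of the projective modules $Re_s$ along the maps
  $x\mapsto xe_{s'}$ for $s\subseteq s'$. Thus it is flat, and one has
  $\Ext_R^p(k,V)\cong\plim^pe_sV$; see \cite[Thm.~4.2]{Jensen}. For
  $V=\bigoplus B_t$ one has $e_sV=\widetilde B_s$, so these groups vanish
  by Lemma~\ref{lem:lim}(b).

  An element $x$ of an $R$-module $X$ maps to zero in $X\otimes_Rk$ if
  and only if $e_sx=0$ holds for some $s$. Every element of $D$ has this
  property. A character of $D$ that is nonzero on every $k\delta_t$ does
  not.
\end{proof}

\begin{con}
  \label{con:T}
  Let $\Lambda$ be a ring and $Q$ a projective $\Lambda$-module with an
  endomorphism $d$ of square zero. Set $\Gamma=\Lambda[\e]/(\e^2)$ and
  define a complex $T=T(Q,d)$ of projective $\Gamma$-modules by
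  \[
    T_v=\Gamma\otimes_\Lambda Q\qquad\text{and}\qquad
    \partial_v=d+(-1)^v\e\:.
  \]
  The complex $T$ is acyclic, and so is $\Hom_\Gamma(T,L)$ for every
  free module $L$. Indeed, both have terms of the form $H\oplus\e H$ and
  differentials that alternate between $d+\e$ and $d-\e$, and a cycle
  $h+\e h'$ is the boundary of $\pm h'$.

  If $\e$ annihilates a module $X$, then the cohomology of
  $\Hom_\Gamma(T,X)$ in each degree is the homology of $d$ acting on
  $\Hom_\Lambda(Q,X)$. The analogous statement holds for
  $X\otimes_\Gamma T$.
\end{con}

\begin{thm}
  \label{thm:example}
  There are a commutative ring $A$ and a left perfect ring $A$, both of
  cardinality $\aleph_\omega$, that admit an acyclic complex $P$ of
  projective modules such that
  \begin{enumerate}
  \item[(a)] $\Hom_A(P,F)$ is acyclic for every flat $A$-module $F$, and
  \item[(b)] $\HH_v(A^+\otimes_AP)\ne0$ holds for every $v\in\mathbb Z$.
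  \end{enumerate}
\end{thm}

\begin{proof}
  Let $\cdots\to Q_1\to Q_0$ be a free resolution of $k$ over $R$ with
  differential $d$, and set $Q=\bigoplus_pQ_p$. By Lemma~\ref{lem:D},
  the homology of $d$ vanishes on $D\otimes_RQ$ and on $\Hom_R(Q,V)$ for
  diagonal $V$, and it does not vanish on $D^+\otimes_RQ$.

  \emph{The commutative ring.} Set $\Gamma=R[\e]/(\e^2)$ and
  $T=T(Q,d)$. Let $\e$ act on $D$ as zero, and set
  \[
    A=\Gamma\ltimes D\qquad\text{and}\qquad P=A\otimes_\Gamma T\:.
  \]
  As a $\Gamma$-complex, $P$ is $T\oplus(D\otimes_\Gamma T)$, so it is
  acyclic. The complex $A^+\otimes_AP$ has $D^+\otimes_\Gamma T$ as a
  summand, which proves (b).

  Let $F$ be a flat $A$-module. One has
  $\Hom_A(P,F)\cong\Hom_\Gamma(T,F)$. The submodule
  \[
    DF\cong D\otimes_AF=\bigoplus_{t\in S}(k\delta_t\otimes_AF)
  \]
  is diagonal and annihilated by $\e$, so $\Hom_\Gamma(T,DF)$ is
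  acyclic. It remains to see that $\Hom_\Gamma(T,X)$ is acyclic for the
  flat $\Gamma$-module $X=F/DF$.

  A cocycle is a sequence of maps $f_p\colon Q_p\to X$ with
  $f_{p-1}d+\sigma\e f_p=0$, where $\sigma=\pm1$ is fixed and
  $f_{-1}=0$. We need maps $g_p\colon Q_p\to X$ with
  $f_p=g_{p-1}d-\sigma\e g_p$, where $g_{-1}=0$. If $g_0,\dots,g_{p-1}$
  have been found, then these equations give $\e(f_p-g_{p-1}d)=0$. By
  flatness, the kernel of $\e$ on $X$ is $\e X$. As $Q_p$ is projective,
  $g_p$ exists. This proves (a).

  \emph{The left perfect ring.} Set $M=\bigoplus_{q\ge0}M_q$, where
  $M_q=D_q'\oplus D_q''$ is a sum of two copies of $D$. For $p\ge0$ and
  $r\in R$ define $k$-linear endomorphisms of $M$ as follows.
  \begin{itemize}
  \item The map $x_p(r)$ acts as $r$ from $D'_p$ to $D'_{p+1}$ and from
    $D''_p$ to $D''_{p+1}$, and it is zero on $M_q$ for $q\ne p$.
  \item The map $y_p$ sends $D'_q$ identically to $D''_q$ for $q\ne p$,
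    and it is zero on $D'_p$ and on every $D''_q$.
  \end{itemize}
  Let $\Lambda$ be the subalgebra of $\End_k(M)$ that they generate. Set
  $\Gamma=\Lambda[\e]/(\e^2)$, let $\e$ act on $M$ as zero, and set
  \[
    A=\begin{pmatrix}\Gamma&M\\0&k\end{pmatrix}.
  \]

  The ideal of $\Lambda$ generated by the $y_p$ has square zero, because
  its elements map $M$ into $\bigoplus_q D''_q$ and annihilate that
  submodule. Let $a_1,a_2,\dots$ be elements of the non-unital algebra
  generated by the $x_p(r)$. For some $m$ the element $a_1$ annihilates
  $\bigoplus_{q\ge m}M_q$, so $a_1a_2\cdots a_{m+1}=0$ holds. It follows
  that $A$ has a left T-nilpotent ideal with quotient $k\times k$. By
  Bass's theorem \cite{Bass}, $A$ is left perfect.

  Choose a basis $I_p$ of each $Q_p$, and write
  $d(b)=\sum_{b'}r_{bb'}b'$ for $b\in I_p$. Let $Q'$ be the free
  $\Lambda$-module on the disjoint union of the $I_p$, and set
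  \[
    d'(b)=y_pb+\sum_{b'\in I_{p-1}}x_{p-1}(r_{bb'})\,b'
    \qquad\text{for } b\in I_p\:.
  \]
  The products $y_p^2$, $y_px_{p-1}(r)$, and $x_{p-1}(r)y_{p-1}$ vanish,
  so $d^2=0$ implies $d'^2=0$.

  For a $k$-vector space $U$ one has
  $\Hom_\Lambda(Q',M\otimes_kU)=\prod_p\prod_{b\in I_p}M\otimes_kU$.
  In each factor with $b\in I_p$, decompose $M$ as
  $M_p\oplus\bigoplus_{q\ne p}M_q$. This decomposition is stable under
  $d'$. The first summands make up two copies of
  $\Hom_R(Q,D\otimes_kU)$. On the second summands $d'$ acts factor by
  factor as $y_p$, whose kernel equals its image there. Hence $d'$ has
  no homology on $\Hom_\Lambda(Q',M\otimes_kU)$. The same decomposition
  exhibits $D^+\otimes_RQ$ as a $d'$-stable direct summand of
  $M^+\otimes_\Lambda Q'$, with a $d'$-stable complement. So $d'$ has
  nonzero homology on $M^+\otimes_\Lambda Q'$.

  Let $e\in A$ be the idempotent with $eAe=\Gamma$. Set $T=T(Q',d')$ and
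  $P=Ae\otimes_\Gamma T$. This is a complex of projective $A$-modules,
  and it is acyclic since $Ae\cong\Gamma$ holds as right
  $\Gamma$-modules. For a free $A$-module $L$ one has
  $\Hom_A(P,L)\cong\Hom_\Gamma(T,eL)$, and $eL$ is the sum of a free
  $\Gamma$-module and a module $M\otimes_kU$. This complex is therefore
  acyclic, and (a) follows because flat $A$-modules are projective.
  Finally, $A^+\otimes_AP\cong(eA)^+\otimes_\Gamma T$ has
  $M^+\otimes_\Gamma T$ as a summand, which proves (b).

  Both rings contain $D$ and have $k$-dimension $\aleph_\omega$.
\end{proof}

\begin{cor}
  Each ring $A$ in Theorem~\ref{thm:example} has a Gorenstein
  flat-cotorsion module $G$ with
  \[
    \Gfcd_AG=0\qquad\text{and}\qquad\Gfd_AG=\infty\:.
  \]
  Thus $\aleph_\omega$ is the least cardinality of a ring over which the
  two dimensions differ.
\end{cor}

\begin{proof}
  Apply Remark~\ref{rmk:transfer}(b) to $P$. One gets a totally acyclic
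  complex $T$ of flat-cotorsion modules with $\HH_v(A^+\otimes_AT)\ne0$
  for all $v$. The module $G=\Co_0(T)$ is Gorenstein flat-cotorsion, and
  $\Tor_i^A(A^+,G)$ is nonzero for every $i>0$. As $A^+$ is injective,
  $\Gfd_AG$ is infinite. The last assertion follows from
  Theorem~\ref{thm:small}.
\end{proof}

\begin{rmk}
  Condition (a) in Theorem~\ref{thm:example} says that the cokernels of
  $P$ are Ding projective, and by (b) they have infinite Gorenstein flat
  dimension. So Ding projective modules need not be Gorenstein flat.
  Over a right coherent ring with $\splf(A)$ finite, Gorenstein
  projective modules are Gorenstein flat; see Iacob \cite{Iacob}. The
  left perfect ring above has $\splf(A)=0$, so coherence cannot be
  omitted from that result.
\end{rmk}

\end{document}
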